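# On the volume of the Kähler moduli of Calabi-Yau fiber spaces

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $f:X\to S$ be a Calabi-Yau fiber space in the sense of [K]. Thus $f$ is a projective contraction of normal complex varieties, $X$ is $\mathbb Q$-factorial and terminal, and $K_X$ is numerically trivial over $S$. An action on an open cone is *of polyhedral type* if the cone is covered by the translates of one rational polyhedral cone lying in its closure (Definition 1.1). We consider the cone conjectures of Morrison and Kawamata ([M1], [M2], [K], [GLSW]) in the following form:

(1) The action of $\mathrm{Aut}(X/S)$ on the ample cone is of polyhedral type.

(2) There are finitely many minimal models of $f$ up to isomorphism. If $S$ is a point, the action of $\mathrm{Bir}(X)$ on the big cone is of polyhedral type.

The cone conjectures are known for surfaces ([K], [T]), abelian varieties ([PS]) and hyperkähler manifolds ([Ma], [AV]). Given good minimal models, their analogues hold for rationally connected klt pairs ([X]). They are open in general.

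Morrison's motivation was mirror symmetry. The complexified Kähler moduli space of $X$ should be a piece of the complex moduli space of a mirror. The latter has a compactification, and its Weil-Petersson volume is finite and rational ([LS]). Finite volume is also predicted in physics (cf. [V], [D]). Morrison observed that the cone conjecture is sufficient for Looijenga's partial compactification [L1] to exist on the Kähler side.

We prove that, in every dimension, the conjectures are *equivalent* to these properties of the Kähler moduli.

- Conjecture (1) holds if and only if the large radius region has finite Bergman volume. This volume has a positive lower bound depending only on the Picard number. Hence the sum of the volumes over all minimal models is finite exactly when there are finitely many models and each satisfies (1) (Theorem 2.4, Corollary 2.5).
- If $S$ is a point, the big cone is of polyhedral type if and only if the large radius region, taken over all minimal models, has finite Weil-Petersson volume. We give an exact formula for this volume. It does not involve the intersection forms, and its value is rational whenever it is finite (Theorems 3.3 and 3.5).
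- A cone is of polyhedral type as soon as its large radius limit is dominated by a compact analytic family. In particular, the converse of Looijenga's theorem holds (Theorem 4.4, Corollary 4.5).

These results fall short of proving the conjectures themselves. We do not know how to establish the finiteness of the volumes independently of them.

The main observation is that each vertex of the convex hull of the integral points of a cone carries a definite amount of volume, by Minkowski's convex body theorem. This convex hull is used in [L2], on which we rely for the basic convex geometry.

## 1. Cones and lattice points

**Definition 1.1.** Let $\Lambda$ be a lattice of rank $\rho\ge1$ and $V=\Lambda_{\mathbb R}$. Let $C\subset V$ be a nonempty open convex cone whose closure contains no line, and let $\Gamma\subset GL(\Lambda)$ be a subgroup preserving $C$. We say that $(C,\Gamma)$ is *of polyhedral type* if $C\subset\Gamma\Pi$ for some rational polyhedral cone $\Pi\subset\bar C$.

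We denote the closed dual cone by $C^\vee\subset V^*$ and its interior by $C^*$. We write $a\le a'$ if $a'-a\in\bar C$. Set
$$P=\mathrm{conv}(\Lambda\cap C),\qquad P^*=\mathrm{conv}(\Lambda^*\cap C^*),$$
and let $\mathrm{Vert}$ be the set of vertices of $P$.

Lebesgue measures, denoted by $|\cdot|$, are normalized so that $\Lambda$ and $\Lambda^*$ have covolume 1. The group $\Gamma$ acts properly discontinuously on $C$ and $C^*$, and freely outside null sets. Integrals over quotients are taken over Borel fundamental domains. The letters $c,c'$ denote positive constants depending only on $\rho$.

**Theorem 1.2** ([L2, Theorem 2.2, Proposition 4.1, Application 4.14]).

*(1) $P$ is closed and locally polyhedral, and $P+\bar C=P$.*

*(2) The following are equivalent: $(C,\Gamma)$ is of polyhedral type; $\mathrm{Vert}/\Gamma$ is finite; $(C^*,\Gamma)$ is of polyhedral type.*

*(3) In this case $\Gamma$ has a rational polyhedral fundamental domain on the convex hull of $\bar C\cap\Lambda_{\mathbb Q}$.* $\square$

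**Example 1.3.** Let $V=N^1(X/S)$, and let $\Lambda$ be the lattice of classes of Weil divisors. Both are common to all marked minimal models. We can take for $C$ the ample cone and for $\Gamma$ the image of $\mathrm{Aut}(X/S)$. If $S$ is a point, we can also take the big cone, or the interior of the movable cone, with the image of $\mathrm{Bir}(X)$.

**Definition 1.4.** For $y\in C$, put
$$B_y=\{a\in V;\ y+a\in C,\ y-a\in C\},\qquad b(y)=|B_y|.$$
This is the open unit ball of a norm $\|\cdot\|_y$, whose dual norm is written $\|\cdot\|_y^*$. If $y\le\kappa y'$, then $B_y\subset\kappa B_{y'}$. For $a\in\bar C$, we have $\|a\|_y\le\kappa$ if and only if $a\le\kappa y$.

The set $\Delta_y=\{\gamma\in C^\vee;\ \gamma(y)\le1\}$ is a convex body. The dual unit ball is $\mathrm{conv}(\Delta_y\cup-\Delta_y)$, and $\|\gamma\|^*_y=\gamma(y)$ for $\gamma\in C^\vee$. Let $g_y$ be the centroid of $\Delta_y$, and put
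$$\epsilon=\frac1{2\rho+2},\qquad A_y=\{\gamma\in V^*;\ \|\gamma-g_y\|^*_y\le\epsilon\}.$$
These objects depend continuously and $\Gamma$-equivariantly on $y$.

**Lemma 1.5.** *Let $y\in C$.*

*(1) There is a basis $\gamma_1,\dots,\gamma_\rho\in C^\vee$ of $V^*$ with $\gamma_j(y)=1$ and*
$$\{a;\ \max_j|\gamma_j(a)|<1/\rho\}\subset B_y\subset\{a;\ \max_j|\gamma_j(a)|<1\}.$$
*In particular, $d=|\det(\gamma_1,\dots,\gamma_\rho)|$ satisfies $(2/\rho)^\rho\le d\,b(y)\le2^\rho$.*

*(2) $|A_y|\ge c/b(y)$.*

*(3) If $\gamma\in A_y$, then $\gamma(y)\le1$, and $\gamma(a)\ge\epsilon\|a\|_y$ for all $a\in\bar C$. In particular, $A_y\subset C^*$.*

*Proof.* (1) Choose the $\gamma_j\in\Delta_y$ so as to maximize $d$. Then $\gamma_j(y)=1$. By Cramer's rule, each element of $\Delta_y$ is a combination of the $\gamma_j$ with coefficients in $[-1,1]$. This gives the first inclusion, and the second is clear.

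(2) The dual unit ball contains the $\pm\gamma_j$, so its volume is at least $2^\rho d/\rho!$.

(3) The centroid of a convex body satisfies $-(\Delta_y-g_y)\subset\rho(\Delta_y-g_y)$. Since $0\in\Delta_y$, we get
$$\mathrm{conv}(\Delta_y\cup-\Delta_y)\subset\Delta_y-\Delta_y\subset(\rho+1)(\Delta_y-g_y).$$
So $\Delta_y$ contains the ball of radius $2\epsilon$ about $g_y$, hence the ball of radius $\epsilon$ about $\gamma$. Every element of the latter is nonnegative on $a$, which gives $\gamma(a)\ge\epsilon\|a\|_y$. $\square$

**Lemma 1.6.** *Let $y\in\mathrm{Vert}$. Then $b(y)\le2^\rho$, and at most $5^\rho$ points $y'\in\Lambda$ satisfy $0\le y'\le2y$. The stabilizer $\Gamma_y$ has order at most $3^{\rho^2}$.*

*Proof.* If $0\ne a\in\Lambda\cap B_y$, then $y$ is the midpoint of $y\pm a\in P$, which is impossible. Thus distinct lattice points have distance at least 1 for $\|\cdot\|_y$, and Minkowski's theorem gives $b(y)\le 2^\rho$.

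The open balls of radius $1/2$ about the points $y'$ are disjoint and lie in $\frac52B_y$. This bounds their number.

The group $\Gamma_y$ preserves a norm and a lattice, so it is finite. It therefore embeds in $GL_\rho(\mathbb F_3)$. $\square$

## 2. Bergman volume

**Definition 2.1.** The *Kähler moduli space* of $(C,\Gamma)$ is the normal complex space
$$\mathcal K=\mathcal D/(\Lambda\rtimes\Gamma),\qquad\mathcal D=V+iC.$$
The Bergman kernel of $\mathcal D$ on the diagonal defines an invariant volume form $k(y)\,dx\,dy$, where $z=x+iy$. The *Bergman volume* of the large radius region $\{y\in P\}$ is
$$B(C,\Gamma)=\int_{P/\Gamma}k(y)\,dy.$$

For $\gamma\in C^*$, put $h(\gamma)=\min\{\gamma(y);\ y\in\Lambda\cap C\}$. The *mass* of $(C,\Gamma)$ is
$$M(C,\Gamma)=\big|\{\gamma\in C^*;\ h(\gamma)\le1\}/\Gamma\big|.$$
Both numbers are allowed to be infinite.

**Lemma 2.2.** *For $y\in\mathrm{Vert}$, the set*
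$$N_y=\{\gamma\in V^*;\ \gamma(y)\le1,\ \gamma(y)\le\gamma(y')\text{ for all }y'\in P\}$$
*is a rational polytope of dimension $\rho$, and*
$$M(C,\Gamma)=\sum_{y\in\mathrm{Vert}/\Gamma}\frac{|N_y|}{\#\Gamma_y}.$$

*Proof.* The cone generated by $P-y$ contains no line and is polyhedral by Theorem 1.2 (1). It is generated by lattice vectors, so it is rational. It contains $\bar C$, so its dual is a rational polyhedral cone of dimension $\rho$ inside $C^\vee$. This proves the first assertion.

Any $\gamma\in C^*$ attains its minimum on $P$ along a compact face, hence at a vertex. Up to null sets, $\{h\le1\}$ is therefore the disjoint union of the $N_y$. $\square$

**Lemma 2.3.** *We have $c\,b(y)^{-2}\le k(y)\le c'\,b(y)^{-2}$ for all $y\in C$.*

*Proof.* Use the coordinates $w_j=\gamma_j(z)$ from Lemma 1.5 (1). The point $iy$ becomes $(i,\dots,i)$. The domain $\mathcal D$ contains the polydisc of radius $1/\rho$ about this point, and it is contained in the product of the upper half planes. The Bergman kernel decreases when the domain increases. Hence $k(y)/d^2$ lies between two positive constants depending only on $\rho$. $\square$

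**Theorem 2.4.** *For every $(C,\Gamma)$,*
$$c\cdot\#(\mathrm{Vert}/\Gamma)\le B(C,\Gamma)\le c'M(C,\Gamma).$$
*Consequently the following are equivalent: $(C,\Gamma)$ is of polyhedral type; $B(C,\Gamma)<\infty$; $M(C,\Gamma)<\infty$.*

*Proof.* For a vertex $y$, put $Q_y=\frac32y+\frac12B_y$. Every $u\in Q_y$ satisfies $y\le u\le2y$. Thus $Q_y\subset P$ and $b(u)\le2^\rho b(y)$. By Lemma 1.6,
$$\int_{Q_y}b(u)^{-2}du\ge8^{-\rho}b(y)^{-1}\ge16^{-\rho}.$$
If $Q_y$ meets $Q_{y'}$, then $y'\le2y$. So no point lies in more than $5^\rho$ of these sets. Integrating the sum of their characteristic functions over $P/\Gamma$, we obtain
$$5^\rho\int_{P/\Gamma}b(u)^{-2}du\ge16^{-\rho}\sum_{y\in\mathrm{Vert}/\Gamma}\frac1{\#\Gamma_y}.$$
Lemmas 1.6 and 2.3 give the first inequality.

For the second, consider the $\Gamma$-invariant set
$$Z=\{(y,\gamma);\ y\in P,\ \gamma\in A_y\}$$
with the invariant measure $\nu=b(y)^{-1}dy\,d\gamma$. Integrating first in $\gamma$ and using Lemma 1.5 (2), we find
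$$\nu(Z/\Gamma)\ge c\int_{P/\Gamma}b(y)^{-2}dy.$$

Now fix $(y_0,\gamma)\in Z$. Then $h(\gamma)\le\gamma(y_0)\le1$. If also $(y,\gamma)\in Z$, Lemma 1.5 (3) gives
$$\|y\|_{y_0}\le\epsilon^{-1},\qquad\|y_0\|_y\le\epsilon^{-1}.$$
The first bound confines $y$ to a set of measure $\epsilon^{-\rho}b(y_0)$. The second gives $b(y)\ge\epsilon^\rho b(y_0)$. Integrating first in $y$, we therefore get $\nu(Z/\Gamma)\le\epsilon^{-2\rho}M(C,\Gamma)$. With Lemma 2.3, this proves the second inequality.

Finally, if $\mathrm{Vert}/\Gamma$ is finite, then so is the mass, by Lemma 2.2. The equivalence follows from Theorem 1.2 (2). $\square$

Since $P$ always has a vertex, we obtain

**Corollary 2.5.** *Let $f:X\to S$ be a Calabi-Yau fiber space with $\rho(X/S)=\rho\ge1$. For a minimal model $X'$, let $B(X'/S)$ be the Bergman volume associated with its ample cone and $\mathrm{Aut}(X'/S)$. Put $B_{\rm tot}=\sum B(X'/S)$, where the sum runs over the isomorphism classes of minimal models over $S$.*

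*Then the number of these classes is at most $B_{\rm tot}/c$. Moreover, $B_{\rm tot}<\infty$ if and only if there are finitely many classes and Conjecture (1) holds for each of them.* $\square$

## 3. Weil-Petersson volume

In this section $S$ is a point, $n=\dim X\ge 1$, $C$ is the big cone, and $\Gamma$ is the image of $\mathrm{Bir}(X)$.

We use the following properties of the volume of divisors. The function $\mathrm{vol}$ is $\Gamma$-invariant, homogeneous of degree $n$, continuous on $\bar C$ and zero on $\partial C$. Its logarithm is concave on $C$. By [BFJ] it is of class $C^1$ on $C$, with
$$\gamma_L:=d_L\log\mathrm{vol}=\frac{n\langle L^{n-1}\rangle}{\mathrm{vol}(L)}\in C^\vee,\qquad\gamma_L(L)=n,$$
where the brackets denote the positive intersection product.

Since $K_X\equiv0$, the finiteness of models in [BCHM] gives a locally finite polyhedral decomposition of $C$ on whose pieces $\mathrm{vol}$ is polynomial. Every big class in the closed movable cone is nef on some marked minimal model. Up to a null set, the movable cone is the disjoint union of the ample cones of these models.

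**Definition 3.1.** On the tube domain over the ample cone of a minimal model, the classical *Weil-Petersson form* is $-2i\partial\bar\partial\log\mathrm{vol}(y)$ (cf. [TW]). Its volume form is $dx\,d\mu(y)$, where
$$d\mu=\det\mathrm{Hess}(-\log\mathrm{vol})\,dy.$$
We have $\mu(tE)=t^{-\rho}\mu(E)$, so small classes must be cut off. We use the large radius region
$$\Omega=\{L\in C;\ \langle L^{n-1}\rangle\cdot D\le\mathrm{vol}(L)\text{ for some }D\in\Lambda\cap C\}.$$
For an ample class, the condition is $L^{n-1}\cdot D\le L^n$. The *Weil-Petersson volume* of the birational class is
$$W(X)=\sum_{X'}\mu\big((\Omega\cap\mathrm{Amp}(X'))/\mathrm{Aut}(X')\big),$$
where $X'$ runs over the isomorphism classes of minimal models.

The map $L\mapsto\langle L^{n-1}\rangle$ is studied in [LX]. We need only its effect on measures.

**Lemma 3.2.** *The measure $\mu$ on $C$ is concentrated on the movable cone. Its image under $L\mapsto\gamma_L$ is the Lebesgue measure of $C^*$.*

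*Proof.* The convex function $-\log\mathrm{vol}$ has a locally Lipschitz gradient. Therefore $\mu$ is its Monge-Ampère measure:
$$\mu(E)=|\{\gamma_L;\ L\in E\}|.$$
For $\gamma\in C^*$, the function $\log\mathrm{vol}(L)-\gamma(L)$ tends to $-\infty$ at $\partial C$ and at infinity. At a maximum point we have $\gamma_L=\gamma$. So the image of the map lies between $C^*$ and $C^\vee$, which differ by a null set. This proves the second assertion.

If $L$ is outside the closed movable cone, the negative part of its divisorial Zariski decomposition ([N]) has a component $E$. Then $\mathrm{vol}(L-tE)=\mathrm{vol}(L)$ for small $t\ge0$. Hence $\gamma_L(E)=0$, and $\gamma_L\in\partial C^\vee$. Such classes $L$ therefore form a $\mu$-null set. $\square$

**Theorem 3.3.** *For every Calabi-Yau variety $X$ of dimension $n$ and Picard number $\rho$,*
$$W(X)=n^\rho M(C,\Gamma)=n^\rho\sum_{y\in\mathrm{Vert}/\Gamma}\frac{|N_y|}{\#\Gamma_y}.$$

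*Proof.* The $\mathrm{Bir}(X)$-orbits of ample chambers correspond to the isomorphism classes of minimal models. The stabilizer of a chamber is the automorphism group of the model ([K, Lemma 1.5, Corollary 1.6]). Thus $W(X)=\mu(\Omega/\Gamma)$ by Lemma 3.2.

A class $L$ with $\gamma_L\in C^*$ belongs to $\Omega$ exactly when $h(\gamma_L)\le n$. Let $F$ be a Borel fundamental domain in the part of $\{h\le n\}$ on which $\Gamma$ acts freely. The map $L\mapsto\gamma_L$ is equivariant, so the inverse image of $F$ is a fundamental domain for $\Omega$ up to a $\mu$-null set. Lemma 3.2 gives $W(X)=|F|=n^\rho M(C,\Gamma)$. Now apply Lemma 2.2. $\square$

One may also define the large radius region by comparing divisors instead of degrees. Let $P_\sigma(D)$ be the positive part of the divisorial Zariski decomposition, and put
$$\Omega'=\{L\in C;\ L\ge P_\sigma(D)\text{ for some }D\in\Lambda\cap C\}.$$

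**Lemma 3.4.** *We have $P\subset\Omega\subset\frac1n\Omega'$. If $(C,\Gamma)$ is of polyhedral type, then $\Omega'\subset sP$ for some $s>0$.*

*Proof.* Suppose that $L$ is a convex combination of classes $D_j\in\Lambda\cap C$. Since $\gamma_L(L)=n$, some $D_j$ satisfies $\gamma_L(D_j)\le n$. Thus $P\subset\Omega$.

Next suppose that $\gamma_L(D)\le n$, and put $N=P_\sigma(D)$. Then $\gamma_L(N)\le n$. Pass to a minimal model on which $N$ is nef. By Fujita approximation, there are nef classes $A\le L$ on modifications with $A^n$ arbitrarily close to $\mathrm{vol}(L)$. They satisfy
$$A^{n-1}\cdot N\le\langle L^{n-1}\rangle\cdot N\le\mathrm{vol}(L).$$
By Siu's inequality, $A-tN$ is big if $A^n>nt\,A^{n-1}\cdot N$. Hence $L-tN$ is big for $0\le t<1/n$, and $nL\in\Omega'$.

Finally, assume that $\mathrm{Vert}/\Gamma$ is finite. The map $P_\sigma$ is equivariant and preserves bigness. So there is $s>0$ with $P_\sigma(y)\ge sy$ for all vertices $y$. By Theorem 1.2 (1), any $D\in\Lambda\cap C$ can be written as $\sum t_jy_j+a$, where the first term is a convex combination of vertices and $a\in\bar C$. The negative part is subadditive, so
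$$P_\sigma(D)\ge\sum t_jP_\sigma(y_j)\ge s\sum t_jy_j.$$
Therefore $\Omega'\subset sP+\bar C=sP$. $\square$

**Theorem 3.5.** *For a Calabi-Yau variety $X$ of any dimension, the following are equivalent:*

*(1) The action of $\mathrm{Bir}(X)$ on the big cone is of polyhedral type.*

*(2) $W(X)<\infty$.*

*(3) $\mu(\Omega'/\Gamma)<\infty$.*

*In this case $W(X)$ is rational, and $W(X)\ge c\,n^\rho\,\#(\mathrm{Vert}/\Gamma)$.*

*Proof.* Theorems 2.4 and 3.3 give the equivalence of (1) and (2) and the lower bound. Rationality follows from Lemma 2.2. By Lemma 3.4 and the homogeneity of $\mu$, (3) implies (2), and (1) together with (2) implies (3). $\square$

**Example 3.6.** Let $X=E\times E$, where $E$ is an elliptic curve without complex multiplication. Then $\Lambda$ is the lattice of integral symmetric $2\times2$ matrices, $C$ is the positive definite cone, and $\Gamma=GL_2(\mathbb Z)/\pm1$ (cf. [K, Proposition 2.10]).

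Write $\gamma(y)=py_{11}+qy_{22}+ry_{12}$. By Gauss reduction, each orbit in $C^*$ meets the set $|r|\le p\le q$. For such $\gamma$ and any $y\in\Lambda\cap C$,
$$\gamma(y)\ge p(y_{11}+y_{22}-|y_{12}|)+(q-p)y_{22}\ge p+q.$$
So the vertices form the single orbit of the identity matrix $I$. Comparing $I$ with the matrices whose diagonal entries are $1,2$ and whose off-diagonal entry is $\pm1$, we find
$$N_I=\{|r|\le\min(p,q),\ p+q\le1\}.$$
Thus $|N_I|=1/6$ and $\#\Gamma_I=4$, which gives $W(X)=2^3/24=1/3$.

**Remark 3.7.** The conjectures in [K] also require the fundamental domains to consist of effective classes. For the nef cone of a smooth $X$, this requirement follows from the numerical semiampleness theorem claimed in [O].

Suppose that good minimal models exist in dimension $n$, and that every rational pseudo-effective class on $X$ is effective. Then Theorem 3.5 (1) is the effective cone conjecture of [GLSW]. By that paper, the single inequality $W(X)<\infty$ is then equivalent to the conjectures of [K] for all minimal models of $X$.

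## 4. Compactifications of the large radius limit

We return to an arbitrary pair $(C,\Gamma)$ as in Definition 1.1.

**Definition 4.1.** A *compact analytic family* in $\mathcal K$ consists of a reduced complex space $U$, a nowhere dense closed analytic subset $Z\subset U$, a compact subset $K\subset U$, and a holomorphic map $m:U\setminus Z\to\mathcal K$.

A class $y\in C$ is a *limit direction* of the family if there are $z_j\in\mathcal D$ and $t_j\to\infty$ such that
$$[z_j]\in m(K\setminus Z),\qquad t_j^{-1}\,\mathrm{Im}\,z_j\to y.$$
The family *dominates the large radius limit* if its limit directions are dense in $C$. We impose no condition on $\dim U$, on the fibers of $m$, or on the monodromy around $Z$.

Put
$$\lambda(y)=\min\{\|\delta\|_y^*;\ 0\ne\delta\in\Lambda^*\}.$$
This function is positive and $\Gamma$-invariant, so $\lambda(\mathrm{Im}\,z)$ descends to a function $\lambda$ on $\mathcal K$.

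**Lemma 4.2.** *For a compact analytic family with $U$ smooth, there is a neighborhood $U'$ of $K$ such that $\lambda\circ m$ has a positive lower bound on $U'\setminus Z$.*

*Proof.* Since $tB_y+(1-t)B_{y'}\subset B_{ty+(1-t)y'}$, each function $y\mapsto\|\delta\|_y^*$ is concave. So is their infimum $\lambda$. Thus $-\lambda(\mathrm{Im}\,z)$ is continuous and plurisubharmonic on $\mathcal D$.

A holomorphic disc in $\mathcal K$ lifts locally to $\mathcal D$ after a ramified base change. Hence $u=-\lambda\circ m$ is plurisubharmonic on $U\setminus Z$. Being negative, it extends to a plurisubharmonic function $u\le0$ on $U$. By the maximum principle, $u<0$ everywhere. Upper semicontinuity and the compactness of $K$ give the assertion. $\square$

As in the construction of the Baily-Borel and Looijenga compactifications, we use the Poincaré series
$$\theta_\gamma(z)=\sum_{\delta\in\Gamma\gamma}e^{2\pi i\delta(z)},\qquad\gamma\in\Lambda^*\cap C^*.$$

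**Lemma 4.3.** *Each $\theta_\gamma$ is a holomorphic function on $\mathcal K$. It is bounded on $\{\lambda\ge s\}$ for every $s>0$.*

*Proof.* The term indexed by $\delta$ has absolute value $\exp(-2\pi\|\delta\|^*_y)$. A packing argument shows that at most $(1+2T/\lambda(y))^\rho$ elements of $\Lambda^*$ have norm at most $T$. Thus the series converges uniformly, and is bounded, where $\lambda\ge s$. It is clearly invariant under $\Lambda\rtimes\Gamma$. $\square$

**Theorem 4.4.** *$(C,\Gamma)$ is of polyhedral type if and only if some compact analytic family dominates the large radius limit.*

*Proof.* Assume first that $(C,\Gamma)$ is of polyhedral type. After triangulating, we find finitely many rational simplicial cones of dimension $\rho$ in $\bar C$ whose translates cover $C$. For each of them, choose generators $e_1,\dots,e_\rho\in\Lambda$, and map the product of $\rho$ punctured unit discs to $\mathcal K$ by
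$$(q_1,\dots,q_\rho)\mapsto\Big[\frac1{2\pi i}\sum_j(\log q_j)\,e_j\Big].$$
Let $U$ be the disjoint union of the polydiscs, $Z$ the union of their coordinate hyperplanes, and $K$ the union of the closed polydiscs of radius $1/2$. This family dominates the large radius limit.

Conversely, let a dominating family be given. Replacing $U$ by a resolution, and $Z$ and $K$ by their inverse images, we may assume that $U$ is smooth. By Lemmas 4.2 and 4.3 and Riemann's extension theorem, all the functions $\theta_\gamma\circ m$ extend holomorphically to one neighborhood of $K$.

An increasing sequence of coherent ideal sheaves is stationary near a compact set. So there are $\gamma_1,\dots,\gamma_k\in\Lambda^*\cap C^*$ such that, near $K$, the $\theta_{\gamma_l}\circ m$ generate an ideal sheaf containing every $\theta_\gamma\circ m$. For each $\gamma$ there is therefore a constant $a_\gamma$ with
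$$|\theta_\gamma|\le a_\gamma\sum_{l=1}^k|\theta_{\gamma_l}|\quad\text{on }m(K\setminus Z).\tag{$*$}$$

Let $\gamma$ be a vertex of $P^*$. Apply Theorem 1.2 (1) to $C^*$. It gives a nonempty open subset of $C$ on which $\gamma$ is strictly smaller than every other element of $\Lambda^*\cap C^*$. Choose a limit direction $y$ in this subset, with sequences $z_j$ and $t_j$ as in Definition 4.1.

Fix a norm on $V^*$. For $y'$ near $y$ and $\delta\in C^\vee$, the value $\delta(y')$ is at least a fixed positive multiple of $\|\delta\|$. Only finitely many lattice points have bounded norm. Hence there is $\eta>0$ such that
$$\delta(y')-\gamma(y')\ge\eta\|\delta\|$$
for all $y'$ near $y$ and all $\delta\in\Lambda^*\cap C^*$ other than $\gamma$. For large $j$ it follows that
$$\sum_{\delta\in\Lambda^*\cap C^*,\ \delta\ne\gamma}\big|e^{2\pi i(\delta-\gamma)(z_j)}\big|\le\sum_{0\ne\delta\in\Lambda^*}e^{-2\pi t_j\eta\|\delta\|}\longrightarrow0.$$

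So $e^{-2\pi i\gamma(z_j)}\theta_{\gamma'}(z_j)$ tends to 1 if $\gamma\in\Gamma\gamma'$, and to 0 otherwise. By $(*)$, the vertex $\gamma$ lies in one of the orbits $\Gamma\gamma_l$. Thus $P^*$ has finitely many vertices modulo $\Gamma$, and Theorem 1.2 (2) completes the proof. $\square$

Taking $m$ to be an inclusion, we obtain the converse of Looijenga's construction.

**Corollary 4.5.** *Let $\mathcal K$ be the Kähler moduli space of one of the cones in Example 1.3. Suppose that an open subset $\mathcal K^0\subset\mathcal K$ is the complement of a nowhere dense closed analytic subset in a reduced complex space $U$. Suppose also that there is a compact set $K_0\subset U$ with the following property: for every $y\in C$, the point $[ity]$ lies in $\mathcal K^0$ for large $t$ and accumulates at a point of $K_0$ as $t\to\infty$.*

*Then $(C,\Gamma)$ is of polyhedral type.*

*Proof.* Apply Theorem 4.4, taking for $K$ a compact neighborhood of $K_0$. $\square$

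**Remark 4.6.** In Morrison's picture, the mirror map identifies a neighborhood of the large radius limit with a punctured neighborhood of a boundary point of a compactified complex moduli space. By Corollary 4.5, any such identification forces the corresponding cone conjecture.

## References

[AV] E. Amerik and M. Verbitsky, *Morrison-Kawamata cone conjecture for hyperkähler manifolds*, Ann. Sci. Éc. Norm. Supér. 50 (2017).

[BCHM] C. Birkar, P. Cascini, C. Hacon and J. McKernan, *Existence of minimal models for varieties of log general type*, J. Amer. Math. Soc. 23 (2010).

[BFJ] S. Boucksom, C. Favre and M. Jonsson, *Differentiability of volumes of divisors and a problem of Teissier*, J. Algebraic Geom. 18 (2009).

[D] M. Delgado, D. van de Heisteeg, S. Raman, E. Torres, C. Vafa and K. Xu, *Finiteness and the emergence of dualities*, preprint (2024).

[GLSW] C. Gachet, H.-Y. Lin, I. Stenger and L. Wang, *The effective cone conjecture*, preprint (2024).

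[K] Y. Kawamata, *On the cone of divisors of Calabi-Yau fiber spaces*, Internat. J. Math. 8 (1997).

[L1] E. Looijenga, *New compactifications of locally symmetric varieties*, CMS Conf. Proc. 6 (1986).

[L2] E. Looijenga, *Discrete automorphism groups of convex cones of finite type*, Compos. Math. 150 (2014).

[LS] Z. Lu and X. Sun, *On the Weil-Petersson volume and the first Chern class of the moduli space of Calabi-Yau manifolds*, Comm. Math. Phys. 261 (2006).

[LX] B. Lehmann and J. Xiao, *Positivity functions for curves on algebraic varieties*, Algebra Number Theory 13 (2019).

[M1] D. Morrison, *Compactifications of moduli spaces inspired by mirror symmetry*, Astérisque 218 (1993).

[M2] D. Morrison, *Beyond the Kähler cone*, Israel Math. Conf. Proc. 9 (1996).

[Ma] E. Markman, *A survey of Torelli and monodromy results for holomorphic-symplectic varieties*, in Complex and Differential Geometry, Springer (2011).

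[N] N. Nakayama, *Zariski-decomposition and abundance*, MSJ Memoirs 14 (2004).

[O] OpenAI, *Numerical semiampleness of nef adjoint classes on compact Kähler manifolds*, preprint (2026).

[PS] A. Prendergast-Smith, *The cone conjecture for abelian varieties*, J. Math. Sci. Univ. Tokyo 19 (2012).

[T] B. Totaro, *The cone conjecture for Calabi-Yau pairs in dimension 2*, Duke Math. J. 154 (2010).

[TW] T. Trenner and P. M. H. Wilson, *Asymptotic curvature of moduli spaces for Calabi-Yau threefolds*, J. Geom. Anal. 21 (2011).

[V] C. Vafa, *The string landscape and the swampland*, hep-th/0509212.

[X] F. Xu, *On the cone conjecture and boundedness of rationally connected pairs*, arXiv:2612.18546.
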